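\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}

\renewcommand{\vec}[1]{\bm{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Hp}{H_{\mathrm{1p}}}
\newcommand{\Eint}{E_{\mathrm{int}}}
\newcommand{\Etf}{E_{\mathrm{int}}^{\mathrm{TF}}}

\begin{document}

\begin{frontmatter}

\title{Thomas--Fermi functionals for single-particle-exact\\ density functional theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive closed-form interaction functionals for single-particle-exact density functional theory (1pEx-DFT), whose variables are the participation numbers of the eigenstates of the core Hamiltonian. The functionals are convex and involve no density matrices, interaction tensor elements, or fitted parameters. We prove that they are the semiclassical limits of the constrained search with prescribed shell populations: in Dirac's approximation for trapped contact-interacting Fermi gases, and with all correlations included for atoms. For $N$ fermions in a one-dimensional harmonic trap, the cost of an energy evaluation drops from $\mathcal O(N^4)$ to $\mathcal O(N)$, and the relative deviation from the Hartree--Fock energy is at most $(2N+1)/N^2$ at every repulsive coupling. For neutral atoms with nuclear charge $Z$, minimization yields the exact nonrelativistic ground-state energy up to $\mathcal O(Z^{5/3})$, including the Scott correction.
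\end{abstract}

\begin{keyword}
orbital-free density functional theory \sep constrained search \sep participation numbers \sep semiclassical limit \sep Fermi gases \sep Scott correction
\end{keyword}

\end{frontmatter}

\section{Introduction}

Orbital-free density functional theory (DFT) owes its scalability to explicit functionals, and the construction of such functionals usually starts from the Thomas--Fermi (TF) limit of many particles. This limit is well understood in position space, for ground-state energies \cite{LiebSimon,LiebRMP,FLS} and, in the sense of $\Gamma$-convergence, for the Levy--Lieb functional itself \cite{GottschlingNam}. The momentum-space TF functional is also known \cite{Englert1992} and is asymptotically exact for atoms \cite{vonConta}. The constrained search \cite{Levy,Lieb1983} admits many other choices of variables, and each choice needs a TF functional of its own.

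Single-particle-exact DFT (1pEx-DFT), proposed in Ref.~\cite{Unified} and implemented by Trappe et al.~\cite{Trappe}, uses the participation numbers of the eigenstates of the core Hamiltonian. The kinetic and external energies are then exact, and only the interaction energy has to be approximated. Reference~\cite{Trappe} builds a trial density matrix from $L$ participation numbers and $L$ phases and minimizes the resulting nonconvex energy with evolutionary algorithms. This typically reproduces Hartree--Fock (HF) energies to about one percent for up to twenty particles. There is no error bound, however, and every energy evaluation takes $\mathcal O(L^4)$ operations. The authors single out one problem as the most important for scalability: to find a closed-form functional of TF type with linear cost, at least for trapped gases.

To our knowledge this problem has remained open. The closest precursor is the TF-inspired seed matrix of Ref.~\cite{Trappe}, which comes from a phase-space ansatz but still requires the phases and the fourfold sum. Related work treats a strongly correlated two-particle model \cite{Contactium}, functionals of momentum occupations on lattices \cite{Schilling}, fitted functionals of nuclear shell occupations \cite{Bertolli}, and the structure common to functional theories \cite{Wang}. Here we solve the problem for trapped gases and for atoms. We observe that the constrained search can be carried out exactly in classical phase space, and we show that the quantum search converges to the classical one.

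In Sec.~\ref{sec:theory} we state the functionals (Sec.~\ref{sec:classical}), their asymptotic exactness (Sec.~\ref{sec:limit}), and their cost (Sec.~\ref{sec:cost}). The longer proofs are given in \ref{app:classical} and \ref{app:limit}. In Sec.~\ref{sec:results} we bound the errors of the ground-state energies of harmonically trapped gases and neutral atoms. Section~\ref{sec:discussion} discusses the scope of the results. All results are analytical.

\section{1pEx-DFT in the Thomas--Fermi limit}\label{sec:theory}

\subsection{General formalism}

We consider $N$ spin-$\frac12$ fermions of unit mass in $D$ dimensions. The core Hamiltonian $\Hp=\frac12\vec P^2+V(\vec R)$ has eigenstates $|a\rangle$ and eigenvalues $E_a$. We write the spin-summed one-body density matrix as $2\gamma$, with $0\le\gamma\le1$. The participation numbers are $n_a=2\langle a|\gamma|a\rangle$, and the spatial density is $\rho(\vec r)=2\langle\vec r|\gamma|\vec r\rangle$. The energy functional of 1pEx-DFT is $\sum_an_aE_a+\Eint[\vec n]$, where $\Eint[\vec n]$ is the smallest interaction energy compatible with the $n_a$. We treat two classes of systems.

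\textbf{Trapped gases.} The potential $V$ is continuous and polynomially bounded, has minimum zero, tends to infinity at large distances, and has level sets of zero volume. For $D=1$ we take $V=x^2/2$. As in Ref.~\cite{Trappe}, $N$ is even and the contact interaction of strength $c>0$ is treated in Dirac's approximation. That is, $\Eint$ is the minimum of
\begin{equation}\label{Ucontact}
U[\rho]=\frac c4\int\dd\vec r\,\rho(\vec r)^2
\end{equation}
over \emph{all} projectors $\gamma$ that obey the constraints.

\textbf{Atoms.} Here $D=3$ and $V=-Z/r$, and $\Eint$ is the exact functional: the minimum of the Coulomb repulsion over all $N$-electron statistical operators that obey the constraints. For atoms, $U$ denotes the Hartree energy
\begin{equation}\label{UCoulomb}
U[\rho]=\frac12\int\dd\vec r\,\dd\vec r'\,\frac{\rho(\vec r)\rho(\vec r')}{|\vec r-\vec r'|}\,.
\end{equation}

We group the bound states into shells $k=1,2,\dots$ with projectors $\Pi_k$, dimensions $d_k$, and
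\begin{equation}
\text{populations }N_k=\sum_{a\in k}n_a\,,\qquad\text{fillings }\theta_k=\frac{N_k}{2d_k}\in[0,1]\,,\qquad\sum_kN_k=N\,.
\end{equation}
We write $\Eint[\theta]$ for the minimum of $\Eint[\vec n]$ at given fillings. For atoms and isotropic oscillators, the shells are the eigenspaces of $\Hp$, with energies $E_k$. The single-particle energy is then exactly $\sum_kN_kE_k$, and the arbitrary choice of basis within a degenerate level drops out. For $D=1$ we have $N_k=n_k$, so nothing is grouped. For all other traps, the shells are consecutive energy windows of width $\delta$, where $\delta\to0$ sufficiently slowly in the semiclassical limit, as specified in \ref{app:limit}.

Next we transfer the fillings to phase space. With the step function $\eta$, we put
\begin{equation}
h=\tfrac12\vec p^2+V(\vec r)\,,\qquad\dd\Gamma=\frac{2\,\dd\vec r\,\dd\vec p}{(2\pi\hbar)^D}\,,\qquad M(E)=\int\dd\Gamma\,\eta(E-h)\,.
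\end{equation}
We assign to shell $k$ the \emph{cell} $\varepsilon_{k-1}<h\le\varepsilon_k$ that holds the same number of states,
\begin{equation}\label{cells}
M(\varepsilon_k)=2(d_1+\dots+d_k)\,,
\end{equation}
and identify the fillings with the \emph{profile} $\theta(E)$ that equals $\theta_k$ in cell $k$. We also admit profiles $0\le\theta(E)\le1$ that are not step functions. All profiles have finite $\int\dd M\,\theta$. They vanish above some energy for traps, and for $E\ge0$ for atoms.

Finally, we label positions by the volume $s(\vec r)$ of the region where $V<V(\vec r)$. Thus $s=2|x|$ for $D=1$ and $s=4\pi r^3/3$ for atoms. With the microcanonical average $\langle\,\cdot\,\rangle_E$ over the surface $h=E$, the probability of finding a particle of energy $E$ beyond $s$ is
\begin{equation}
w_E(s)=\big\langle\eta\big(s(\vec r)-s\big)\big\rangle_E\,.
\end{equation}
The microcanonical position distribution is proportional to $(E-V)^{D/2-1}$ where $V<E$. For isotropic oscillators and atoms this gives $w_E(s)=W(y)$, with $W=0$ for $y\ge1$ and
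\begin{align}
W(y)&=\frac{\Gamma(D)}{\Gamma(D/2)^2}\int_y^1\dd u\,[u(1-u)]^{D/2-1}\,,&y&=V/E&&\text{(oscillators)},\label{Wosc}\\
W(y)&=\frac{16}{\pi}\int_y^1\dd u\,u^{3/2}(1-u)^{1/2}\,,&y&=r|E|/Z&&\text{(atoms)}.\label{Watom}
\end{align}
In both cases $w_E(s)$ is nondecreasing in $E$.

\subsection{Constrained search in classical phase space}\label{sec:classical}

With $[x]_+=\max\{x,0\}$, our functionals are built from
\begin{equation}\label{G}
G(s)=\int\dd M(E)\,\big[\theta(E)-w_E(s)\big]_+
\end{equation}
and read
\begin{align}
\Etf[\theta]&=\frac c2\int_0^\infty\dd t\,\max_{s\ge0}\{G(s)-ts\}=\frac c4\int_0^\infty\dd s\,\widehat G'(s)^2&&\text{(trapped gases)},\label{Fcontact}\\
\Etf[\theta]&=\frac12\int_0^\infty\frac{\dd r}{r^2}\,G\big(\tfrac{4\pi}{3}r^3\big)^2&&\text{(atoms)}.\label{FCoulomb}
\end{align}
Here $\widehat G$ is the least concave majorant of $G$. The two forms in Eq.~\eqref{Fcontact} agree because the maximum equals $\int\dd s\,[\widehat G'(s)-t]_+$. Both functionals are nondecreasing in $G$ and convex in $\theta$, since $G(s)$ is nonnegative and convex in $\theta$.

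We call a phase-space distribution $f$ \emph{admissible} if $0\le f\le1$ and $\langle f\rangle_E=\theta(E)$ for almost all $E$. Its spatial density is $\rho_f=2\int\dd\vec p\,f/(2\pi\hbar)^D$.

\medskip\noindent\textbf{Result 1.} \emph{We have}
\begin{equation}\label{R1}
\min_{f\ \mathrm{admissible}}U[\rho_f]=\Etf[\theta]
\end{equation}
\emph{for every profile in the case of atoms and of traps with $D\ge2$, and for every nonincreasing profile if $D=1$. For the remaining profiles in $D=1$, the right-hand side is a lower bound.}\medskip

To see where $G$ comes from, note that at most the fraction $w_E(s)$ of the states at energy $E$ can be occupied beyond $s$. Hence every admissible $f$ obeys
\begin{equation}\label{enclosed}
\int_{s(\vec r)\le s}\dd\vec r\,\rho_f(\vec r)\ge G(s)\,.
\end{equation}
On each energy surface, $w_E(s(\vec r))$ is uniformly distributed in $[0,1]$. Therefore the \emph{outermost filling}
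\begin{equation}\label{fstar}
f^*=1\ \text{ where }w_h\big(s(\vec r)\big)<\theta(h)\,,\qquad f^*=0\ \text{ elsewhere},
\end{equation}
is admissible and gives equality in Eq.~\eqref{enclosed} for all $s$ at once. Its density is $\rho^*=G'(s)$. This is the bathtub principle \cite{LiebLoss}, applied on every energy surface; see Ref.~\cite{Lemou} for a different rearrangement based on the single-particle energy.

For atoms, write $U$ as the electrostatic field energy. Gauss's law and the Cauchy--Schwarz inequality on each sphere give $U[\rho]\ge\frac12\int\dd r\,Q(r)^2/r^2$, where $Q(r)$ is the enclosed charge. Equality holds for spherical $\rho$. Thus $f^*$ is optimal, which proves Eq.~\eqref{R1} for atoms.

For traps, Eq.~\eqref{enclosed} implies
\begin{equation}\label{levels}
\int\dd\vec r\,[\rho_f-t]_+\ge\max_s\{G(s)-ts\}\qquad(t>0)\,,
\end{equation}
and integration over $t$ gives $U[\rho_f]\ge\Etf[\theta]$. Now $f^*$ need not be optimal, because $\rho^*$ may increase outward. It remains to show that the flattened density $\widehat G'$ is compatible with both the Pauli principle and the profile. We do so in \ref{app:classical}.

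The condition for $D=1$ cannot simply be dropped. If cell 2 is full and all others are empty, the only admissible distribution is $f^*$. Its density increases near the origin, so $G$ is not concave and the inequality is strict.

\subsection{Semiclassical limit of the constrained search}\label{sec:limit}

We now let $\hbar\to0$ at fixed $V$, with $N\propto\hbar^{-D}$. For oscillators and atoms, a change of the unit of length turns this into the limit $N\to\infty$ at $\hbar=1$. Neither $c$ nor $Z$ affects the following ratio.

\medskip\noindent\textbf{Result 2.} \emph{Let $\theta^\hbar$ be the profiles of shell fillings with integer $N$ (even $N$ for traps). Suppose that they vanish above a fixed energy $E_{\mathrm c}$, with $E_{\mathrm c}<0$ for atoms, and that $\hbar^D\int\dd M\,|\theta^\hbar-\theta|\to0$ for a nonzero profile $\theta$. If $D=1$, suppose that $\theta$ is nonincreasing. Then}
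\begin{equation}\label{R2}
\lim_{\hbar\to0}\frac{\Eint[\theta^\hbar]}{\Etf[\theta^\hbar]}=1\,.
\end{equation}

The proof is in \ref{app:limit}. Every shell population is prescribed exactly in Eq.~\eqref{R2}, and the populations need not belong to a ground state. In this sense, Eqs.~\eqref{Fcontact} and \eqref{FCoulomb} are the TF functionals of 1pEx-DFT.

\subsection{Evaluation and energy minimization}\label{sec:cost}

For the rest of Sec.~\ref{sec:theory} and in Sec.~\ref{sec:results}, we consider isotropic oscillators and atoms, in oscillator and atomic units, respectively. Our approximation to the ground-state energy is
\begin{equation}\label{calE}
\mathcal E=\inf\Big\{\sum_kN_kE_k+\Etf[\theta]\;:\;0\le\theta_k\le1,\ \sum_kN_k=N\Big\}\,.
\end{equation}
This is a convex problem, so every local minimum is global. All bounds in Sec.~\ref{sec:results} remain valid if we add the linear constraints $\theta_1\ge\theta_2\ge\dots$, because the trial fillings used there obey them.

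For such fillings of $K$ shells, $\theta(E)-w_E(s)$ is nonincreasing in $E$. Therefore $f^*$ is a Fermi sea with a position-dependent Fermi energy $E^*$, and $\rho^*\propto[E^*-V]_+^{D/2}$. Let $W(y_k)=\theta_k$. Moving outward, the boundary of this sea alternates between the curves $y=y_k$ and $E^*=\varepsilon_k$, so $\rho^*$ consists of at most $2K$ elementary pieces. For $D=1$, where $\varepsilon_k=k$, we put $\alpha_k=\pi n_k/4$ and $\alpha_{K+1}=0$ and find
\begin{equation}\label{rho1D}
\rho^*(x)=\frac2\pi\times
\begin{cases}
|x|\tan\alpha_k\,,&\sqrt{2k-2}\,\cos\alpha_k<|x|<\sqrt{2k}\,\cos\alpha_k\,,\\[2pt]
\sqrt{2k-x^2}\,,&\sqrt{2k}\,\cos\alpha_k<|x|<\sqrt{2k}\,\cos\alpha_{k+1}\,.
\end{cases}
\end{equation}
Each classical orbit is occupied on two arcs centered at its turning points. By comparison, for slowly varying $n_a$, the TF-inspired seed matrix of Ref.~\cite{Trappe} consists of the Fourier coefficients of a single arc.

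A running sum over the pieces gives $G$, and Eq.~\eqref{FCoulomb} becomes a sum of $\mathcal O(K)$ one-dimensional integrals. For oscillators, $G$ is convex or concave on each piece. We obtain $\widehat G$ by the usual convex-hull sweep, as in isotonic regression \cite{Barlow}: append the pieces from left to right, and discard earlier ones until a common tangent restores concavity. Each piece is appended once and discarded at most once.

Counting a one-dimensional quadrature or a common tangent as one step, an energy evaluation thus takes $\mathcal O(K)$ steps. With $L\propto N$ basis states, as assumed in Ref.~\cite{Trappe}, this is $\mathcal O(N^{1/D})$ instead of $\mathcal O(N^4)$.

\section{Results on energies and participation numbers}\label{sec:results}

Both applications rest on two comparisons with position-space TF theory \cite{LiebSimon,LiebRMP}. Its energy $E_\TF$ is the minimum of $\int\dd\Gamma\,hf+U[\rho_f]$ over all $0\le f\le1$ with $N$ particles. The minimizer is
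\begin{equation}
f_\TF=\eta(\mu-h-\phi)\,,\qquad\phi=\frac{\delta U}{\delta\rho}\bigg|_{\rho_\TF}\,,
\end{equation}
where $\phi$ is a nonincreasing function of $s$. Hence $f_\TF$ is the outermost filling of its own profile $\theta_\TF(E)=\langle f_\TF\rangle_E$. For traps, $\rho_\TF=2\phi/c$ is nonincreasing too, so its $G$ is concave. In both cases, $\Etf[\theta_\TF]=U[\rho_\TF]$.

\textbf{Lower bound.} Every profile obeys $\Etf[\theta]\ge\int\dd\vec r\,\phi\rho^*-U[\rho_\TF]$. For atoms this is the convexity of $U$. For traps, insert the volume of the region $\rho_\TF>t$ as the trial value of $s$ in Eq.~\eqref{Fcontact}. Adding $\int\dd M\,E\theta=\int\dd\Gamma\,hf^*$, we obtain for $N$ particles
\begin{equation}\label{lower}
\int\dd M\,E\theta+\Etf[\theta]\ge E_\TF+\int\dd\Gamma\,|h+\phi-\mu|\,|f^*-f_\TF|\,.
\end{equation}

\textbf{Upper bound.} The profile $\theta_\TF$ is nonincreasing. Indeed, $\theta_\TF=1$ for $E<\mu-\phi(0)$ and $\theta_\TF=0$ for $E>\mu$. In between, $\theta_\TF=W(y)$ with $y$ evaluated on the Fermi surface $E=\mu-\phi$, along which $E$ increases outward. For oscillators, $y=V/(V+p_{\mathrm F}^2/2)$ increases outward because the Fermi momentum $p_{\mathrm F}$ decreases. For neutral atoms, $\mu=0$ and $y=r\phi/Z$, which increases because $(r\phi)'=4\pi\int_r^\infty\dd r'\,r'\rho_\TF>0$.

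For any nonincreasing profile, Eq.~\eqref{G} can be written as
\begin{equation}\label{Gsup}
G(s)=\sup_E\Big\{\mathcal N(E)-\int^E\dd M(E')\,w_{E'}(s)\Big\}\,,\qquad\mathcal N(E)=\int^E\dd M\,\theta\,,
\end{equation}
and $\mathcal N$ is a concave function of $M$. As trial fillings we take the averages $\bar\theta_k$ of $\theta_\TF$ over the cells, with weight $\dd M$. This replaces $\mathcal N_\TF$ by its chords $\bar{\mathcal N}\le\mathcal N_\TF$, so $\Etf[\bar\theta]\le\Etf[\theta_\TF]$ by Eq.~\eqref{Gsup}. An integration by parts in each cell then gives
\begin{equation}\label{upper}
\int\dd M\,E\bar\theta+\Etf[\bar\theta]\le E_\TF+\int\dd E\,\big(\mathcal N_\TF-\bar{\mathcal N}\big)\,.
\end{equation}
Let $\Delta_k$ be the decrease of $\theta_\TF$ across cell $k$, so that $\sum_k\Delta_k\le1$. Within this cell, $\mathcal N_\TF-\bar{\mathcal N}$ is a superposition of triangular functions of $M$, one for each downward step of $\theta_\TF$. Their total weight is $\Delta_k$, and each has height at most $2d_k/4$.

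\subsection{Contact-interacting fermions in harmonic traps}

\noindent\textbf{Result 3.} \emph{For $D=1$, all even $N$, and all $c>0$,}
\begin{equation}\label{R3}
E_\TF\le\mathcal E\le E_\TF+\frac14\qquad\text{\emph{and}}\qquad\frac{|\mathcal E-E_\HF|}{E_\HF}\le\frac{2N+1}{N^2}\,,
\end{equation}
\emph{where $E_\HF$ is the closed-shell HF energy. In any dimension, $|\mathcal E-E_\TF|\le DN/2$.}\medskip

For $D=1$ we have $M=2E$, and $E_k=k-\frac12$ is the midpoint of cell $k$. Hence $\sum_kN_kE_k=\int\dd M\,E\theta$. Each triangle has unit base in $E$ and height at most $\frac12$, so Eqs.~\eqref{lower} and \eqref{upper} give the first statement.

The second follows from the standard coherent-state argument \cite{LiebRMP}. The maps $\gamma\mapsto\langle z|\gamma|z\rangle$ and $f\mapsto T[f]$ of \ref{app:limit} preserve the particle number and the Pauli bounds. Each adds exactly $\frac12$ per particle to the oscillator energy, and neither increases $U$. Therefore $E_\TF$ lies within $N/2$ of the minimum of $2\tr(\gamma\Hp)+U[\rho]$ over $0\le\gamma\le1$ with $\tr\gamma=N/2$. A minimizer exists because $\Hp$ has compact resolvent, and it fills the lowest levels of $\Hp+c\rho/2$. These levels are nondegenerate in one dimension, so the minimizer is a projector and the minimum is $E_\HF$. It remains to use $E_\HF\ge N^2/4$.

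For general $D$, Eq.~\eqref{cells} gives $\varepsilon_k^D=k(k+1)\cdots(k+D-1)$, so $k\le\varepsilon_k\le k+(D-1)/2$. Since $E_k=k-1+D/2$, we have $|E-E_k|\le D/2$ throughout cell $k$. The last statement now follows from Eq.~\eqref{lower} and $\Etf[\bar\theta]\le U[\rho_\TF]$, because $\bar\theta$ and $\theta_\TF$ have the same cell populations.

For $D=1$, the trial participation numbers are explicit. On the Fermi surface we have $p_{\mathrm F}=\pi\rho_\TF/2=\pi(\mu-E)/c$, so
\begin{equation}
\bar n_a=\frac4\pi\int_{a-1}^a\dd E\,\arcsin\min\bigg\{1,\frac{\pi[\mu-E]_+}{c\sqrt{2E}}\bigg\}\,,
\end{equation}
with $\mu$ fixed by $\sum_a\bar n_a=N$.

Table~\ref{tab} combines Eq.~\eqref{R3} with published energies. At $c=20$, the functional is closer to HF than the scheme of Ref.~\cite{Trappe} for $N=4$, 10, and 20. Our bound does not establish an improvement for the cases with $c=1$ reported there, nor for $N=2$, where that scheme coincides with HF.

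\begin{table}[ht]
\centering
\begin{tabular}{r|cc|cc|cc}
$N$&$E_\HF$&$E_\TF$&$E^{\mathrm{it}}_{\mathrm{1pEx}}$&deviation&range of $\mathcal E$&deviation\\
\hline\hline
4&19.083&19.031&19.416&1.75\%&$[19.031,\,19.281]$&$\le1.05\%$\\
10&90.031&89.974&90.572&0.60\%&$[89.974,\,90.224]$&$\le0.22\%$\\
20&294.75&294.69&298.60&1.31\%&$[294.69,\,294.94]$&$\le0.07\%$
\end{tabular}
\caption{\label{tab}Energies and relative deviations from HF for $D=1$ and $c=20$. The first five columns are quoted from Table~1 of Ref.~\cite{Trappe}, where $E^{\mathrm{it}}_{\mathrm{1pEx}}$ is the better of the two 1pEx energies. The last two columns follow from them and Eq.~\eqref{R3}.}
\end{table}

\subsection{Neutral atoms}

\noindent\textbf{Result 4.} \emph{For $N=Z\to\infty$,}
\begin{equation}\label{R4}
\mathcal E=E_\TF+\tfrac12Z^2+\mathcal O\big(Z^{5/3}\big)\,.
\end{equation}

The exact nonrelativistic ground-state energy has the same expansion \cite{FeffermanSeco}; see Ref.~\cite{Frank} for a review. Since $E_\TF\propto Z^{7/3}$, the relative error of $\mathcal E$ is $\mathcal O(Z^{-2/3})$. That of the TF functionals in position and momentum space is of order $Z^{-1/3}$.

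The term $\frac12Z^2$ comes from summing Bohr levels instead of integrating over them, as found by Scott \cite{Scott} and Schwinger \cite{Schwinger}. It can be built into position-space theory by treating the strongly bound electrons separately \cite{EnglertSchwinger} or by tuning a gradient term \cite{LiebRMP}. Reference~\cite{Trappe} anticipates that 1pEx-DFT needs no such measure, and Eq.~\eqref{R4} confirms this for an explicit functional.

For the proof, put $E=-Z^2/(2\nu^2)$, so that $M=\frac23\nu^3$ and $E\,\dd M=-Z^2\dd\nu$. With $d_k=k^2$, the cell boundaries are
\begin{equation}
\nu_k=\big[k(k+\tfrac12)(k+1)\big]^{1/3}\,.
\end{equation}
This geometric mean is concave in $k$ and has asymptotic slope one. Therefore $\beta_k=\nu_k-\nu_{k-1}-1$ is nonnegative. From $\nu_K^3=(K+\frac12)^3-\frac14(K+\frac12)$ we get
\begin{equation}\label{beta}
\sum_{k\ge1}\beta_k=\frac12\,,\qquad\sum_{k>K}\beta_k=K+\frac12-\nu_K\le\frac1{4K+2}\,.
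\end{equation}
A full shell has energy $-Z^2$, whereas a full cell has energy $-Z^2(1+\beta_k)$. Thus
\begin{equation}\label{Scott}
\sum_kN_kE_k=\int\dd M\,E\theta+\frac12Z^2-Z^2\sum_k(1-\theta_k)\beta_k\,.
\end{equation}
TF scaling gives $\phi(0)\propto Z^{4/3}$, so $\nu_*=Z/\sqrt{2\phi(0)}$ is proportional to $Z^{1/3}$.

For the lower bound we must show that holes in the inner shells cannot undo the Scott term. The integrand in Eq.~\eqref{lower} is nonnegative and at least $(-h-\phi)(1-f^*)$. Cell $k$ therefore contributes at least
\begin{equation}
(1-\theta_k)\big[Z^2(1+\beta_k)-2k^2\phi(0)\big]\ge Z^2(1-\theta_k)\beta_k\qquad\text{if }k\le\nu_*\,.
\end{equation}
This cancels the terms with $k\le\nu_*$ in the last sum of Eq.~\eqref{Scott}. By Eq.~\eqref{beta}, the remaining terms add up to at most $Z^2/(4\lfloor\nu_*\rfloor+2)=\mathcal O(Z^{5/3})$.

For the upper bound we use $\bar\theta$ and drop the last sum in Eq.~\eqref{Scott}. Since $\theta_\TF=1$ for $\nu<\nu_*$, we have $\Delta_k=0$ unless $k>\nu_*-\frac12$. For these cells, $\varepsilon_k-\varepsilon_{k-1}=\mathcal O(Z^2/k^3)$. The last term in Eq.~\eqref{upper} is then at most
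\begin{equation}
\sum_k\Delta_k\,\frac{k^2}{2}\,(\varepsilon_k-\varepsilon_{k-1})=\mathcal O\big(Z^2/\nu_*\big)=\mathcal O\big(Z^{5/3}\big)\,,
\end{equation}
which proves Eq.~\eqref{R4}.

No scattering states enter Eq.~\eqref{calE}. Moreover, $K=\lceil Z^{2/3}\rceil$ shells suffice if we relax the particle count to $\sum_kN_k\le Z$. The lower bound is unaffected because $\mu=0$. Discarding the higher shells of $\bar\theta$ lowers $G$ and raises the single-particle energy by at most $Z^3/(2K^2)\le\frac12Z^{5/3}$.

\section{Discussion and conclusions}\label{sec:discussion}

We have obtained the closed-form TF functionals asked for in Ref.~\cite{Trappe} and proved that they are the leading terms of the constrained search. For isotropic harmonic traps and atoms, they replace a nonconvex problem of quartic cost by a convex problem whose cost per evaluation is linear in the number of shells, with controlled errors in the energy.

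The classical solution extends beyond the contact interaction. Equality in Eq.~\eqref{R1} forces equality in Eq.~\eqref{levels} for every $t$. The same distribution therefore minimizes $\int\dd\vec r\,e(\rho_f)$ for every twice differentiable convex $e$ with $e(0)=0$, and the minimum is $\int\dd s\,e(\widehat G')$. Any such local interaction energy can thus be transferred to 1pEx-DFT.

The results have limits. Like other TF energies, $\mathcal E$ is not a variational upper bound. For gases, our benchmark is Dirac's approximation, so correlations and spin polarization are not covered. For degenerate levels we treat shell populations rather than individual participation numbers, and Result 2 comes without a rate of convergence. For atoms, we make no claim about the coefficient of $Z^{5/3}$ or about the accuracy at small $Z$. Including exchange and the leading quantum corrections is the natural next step.

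\appendix

\section{Solution of the classical constrained search}\label{app:classical}

In this appendix we complete the proof of Result 1 for traps. All distributions vanish for $h>E_{\mathrm c}$, where $E_{\mathrm c}$ bounds the support of $\theta$.

\textbf{Reduction to monotonicity.} The admissible distributions form a weakly compact convex subset of $L^2$, on which $U$ is convex and continuous. Hence a minimizer $f$ exists. Averaging $f$ at fixed $s$ and $h$ preserves admissibility and does not increase $U$, by Jensen's inequality. We may thus take $f=f(s,E)$, with density
\begin{equation}\label{kernel}
\rho(s)=\int\dd E\,\sigma_s(E)f(s,E)\,,\qquad\sigma_s(E)\propto(E-V)^{D/2-1}\,\eta(E-V)\,.
\end{equation}
By first-order optimality, $f$ minimizes $\int\dd\Gamma\,\rho f'$ over admissible $f'$. Let $\lambda(E)\in[0,\sup\rho]$ be the $\theta(E)$-quantile of $\rho$ on the surface $h=E$. The bathtub principle gives, almost everywhere,
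\begin{equation}\label{threshold}
f(s,E)=1\ \text{ if }\rho(s)<\lambda(E)\,,\qquad f(s,E)=0\ \text{ if }\rho(s)>\lambda(E)\,.
\end{equation}

It suffices to show that $\rho$ is nonincreasing. In that case $\rho>t$ holds on an interval $[0,s_t)$, and optimality with $f'=f^*$ yields
\begin{equation}
\int\dd s\,\rho^2\le2\int\dd s\,\rho\rho^*-\int\dd s\,\rho^2=2\int_0^\infty\dd t\,\big[G(s_t)-ts_t\big]\,.
\end{equation}
Hence $U[\rho]\le\Etf[\theta]$, as required.

\textbf{Two or more dimensions.} Suppose that $s<s'$ and $\rho(s)<\rho(s')$, where Eq.~\eqref{threshold} holds at both positions for almost all accessible $E$. Whenever $f(s',E)>0$, we have $\lambda(E)\ge\rho(s')>\rho(s)$ and thus $f(s,E)=1$. For $D\ge2$ we also have $\sigma_s\ge\sigma_{s'}$. Equation~\eqref{kernel} then gives $\rho(s)\ge\rho(s')$, a contradiction.

\textbf{One dimension.} Now $\sigma_s$ is not monotone in $s$, and we use the monotonicity of $\theta$ instead. By Eq.~\eqref{threshold}, $f$ maximizes the concave functional
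\begin{equation}
\Psi(\lambda,g)=\int\dd\Gamma\,\lambda(h)\,g-\frac12\int\dd s\,\rho_g^2
\end{equation}
over all $0\le g\le\eta(E_{\mathrm c}-h)$, admissible or not.

Regard $\int^E\dd M\,\lambda$ as a function of $M\in[0,M(E_{\mathrm c})]$, and let $\hat\lambda\ge0$ be the derivative of its least concave majorant. Then $\hat\lambda$ is nonincreasing and $\Lambda(E)=\int^E\dd M\,(\hat\lambda-\lambda)\ge0$. On each maximal interval $I$ where $\Lambda>0$, the function $\hat\lambda$ is constant, and $\Lambda$ vanishes at the ends of $I$. Outside these intervals, $\hat\lambda=\lambda$ almost everywhere. For bounded $u$ that is monotone on $I$,
\begin{equation}\label{parts}
\int_I\dd M\,(\hat\lambda-\lambda)\,u=-\int_I\Lambda\,\dd u\,.
\end{equation}

We construct a maximizer of $\Psi(\hat\lambda,\cdot)$. Put
\begin{equation}
A_s(\ell)=\int_{\hat\lambda>\ell}\dd E\,\sigma_s(E)\,,\qquad B_s(\ell)=\int_{\hat\lambda\ge\ell}\dd E\,\sigma_s(E)\,.
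\end{equation}
Both are densities of ordinary Fermi seas, so they are nonincreasing in $s$. Hence $t(s)=\inf\{\ell\ge0:A_s(\ell)\le\ell\}$ is nonincreasing, and it obeys $A_s(t)\le t\le B_s(t)$. Define
\begin{equation}
\kappa(s,\ell)=\sup\big\{v\in[0,1]:(1-v)A_s(\ell)+vB_s(\ell)\le\ell\big\}\,,\qquad g(s,E)=\kappa\big(s,\hat\lambda(E)\big)\,,
\end{equation}
with $\sup\emptyset=0$. For $\ell>t(s)$ we have $B_s(\ell)\le A_s(t)<\ell$, so $\kappa=1$. For $\ell<t(s)$ we have $A_s(\ell)\ge B_s(t)>\ell$, so $\kappa=0$. For $\ell=t(s)$ we have $(1-\kappa)A_s+\kappa B_s=t$. Therefore $\rho_g=t(s)$, and $g$ obeys Eq.~\eqref{threshold} with $\hat\lambda$ and $\rho_g$. It thus maximizes $\Psi(\hat\lambda,\cdot)$.

The function $\kappa$ is nondecreasing in $s$, and $w_E(s)$ is nondecreasing in $E$. Hence $\langle g\rangle_E$ is nondecreasing on each $I$. Applying Eq.~\eqref{parts} to $u=\theta$ and to $u=\langle g\rangle_E$ gives the first and last inequalities in
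\begin{equation}
\Psi(\hat\lambda,f)\ge\Psi(\lambda,f)\ge\Psi(\lambda,g)\ge\Psi(\hat\lambda,g)\,.
\end{equation}
So $f$ also maximizes $\Psi(\hat\lambda,\cdot)$. Strict concavity in the density implies $\rho=\rho_g$, which is nonincreasing.

\section{Proof of the semiclassical limit}\label{app:limit}

In this appendix we prove Result 2. We (i) collect standard estimates, (ii) show that the shells sample their cells uniformly, (iii) prove the lower bound, (iv) construct a trial state with the exact populations, and (v) turn this state into a projector.

We drop the spin factor and rescale. With $z=(\vec r,\vec p)$, put $\dd z=\dd\vec r\,\dd\vec p/(2\pi)^D$ and $m=\hbar^DM/2$. We use the trace $\tau(X)=\hbar^D\tr X$, its norms $\|X\|_1$ and $\|X\|_2$, and the densities $\rho_X=\hbar^D\langle\vec r|X|\vec r\rangle$ and $\rho_f=\int\dd\vec p\,f/(2\pi)^D$. Let $U_0>0$ be the minimum of $U[\rho_f]$ over the distributions admissible for $\theta$.

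The rescaled functions $G$ of the profiles $\theta^\hbar$ converge uniformly, and they are bounded by that of $\eta(E_{\mathrm c}-E)$. By dominated convergence and Result 1, the rescaled $\Etf[\theta^\hbar]$ tends to $U_0$. We must show the same for $\Eint[\theta^\hbar]$.

\textbf{(i) Coherent states and density bounds.} Let $|z\rangle$ be the Gaussian coherent states of width $\sqrt\hbar$, and let $T[g]=\hbar^{-D}\int\dd z\,g(z)|z\rangle\langle z|$. Then $T[1]=1$ and $\tau(XT[g])=\int\dd z\,g\,\langle z|X|z\rangle$. The maps $g\mapsto T[g]$ and $X\mapsto\langle z|X|z\rangle$ convolve the spatial density with a normalized Gaussian, so neither increases $U$.

Let $P_E=\eta(E-\Hp)$, with $E<0$ for atoms. Weyl's law states that $\tau(P_E)\to m(E)$. For traps it follows from Dirichlet--Neumann bracketing \cite{ReedSimon}, and for atoms from the Bohr spectrum. Since $\|(\Hp-h(z))|z\rangle\|\to0$ for $\vec r\ne0$, we have $\langle z|P_E|z\rangle\to\eta(E-h)$ almost everywhere. The integrals converge as well, so
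\begin{equation}\label{Weyl}
\int\dd z\,\big|\langle z|P_E|z\rangle-\eta(E-h)\big|\to0\,,\qquad\big\|P_E-T[\eta(E-h)]\big\|_2\to0\,.
\end{equation}
The second limit follows from the first by expanding the square and using $T^2\le T$.

Fix $E_1>E_{\mathrm c}$, still negative for atoms, and let $\Pi$ project onto the shells that lie entirely below $E_1$. By Weyl's law, $\tau(\Pi)$ is bounded, $\tau(\Pi_k)\to0$ uniformly for these shells, and the levels of the shell whose cell contains a given $E$ tend to $E$. For small $\hbar$, every $\gamma$ with the prescribed fillings therefore obeys $0\le\gamma\le\Pi$, and
\begin{equation}\label{count}
\tau(\gamma P_E)\to\int^E\dd m\,\theta\,.
\end{equation}

For traps, $V\ge0$ and the free heat kernel give $\rho_\Pi\le\mathrm e^{E_1}(2\pi)^{-D/2}$. For atoms, $\tau(\Pi\vec P^2)$ is bounded by the virial theorem, so $\int\rho_\Pi^{5/3}$ is bounded by the Lieb--Thirring inequality \cite{LiebThirring}. Bounds of the same kind hold for $\rho_f$ and $\rho_{T[f]}$ with admissible $f$. Among densities with these bounds and bounded mass, $U$ is uniformly continuous in the $L^1$ norm. This follows from H\"older's inequality and, for atoms, the Hardy--Littlewood--Sobolev inequality \cite{LiebLoss}. Also, $\int|\rho_X|\le\|X\|_1$.

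\textbf{(ii) Shells and cells.} Let $g$ be bounded and supported in $h\le E_{\mathrm c}$. For atoms, let it depend on $h$ and $\vec p$ only. With $Q_k(z)=\langle z|\Pi_k|z\rangle$, we claim that
\begin{equation}\label{equi}
\sum_{k:\,\Pi_k\le\Pi}\bigg|\int\dd z\,Q_k\,g-\int_{\text{cell }k}\dd z\,g\bigg|\to0\,.
\end{equation}
The sum is at most $2\int\dd z\,|g|$. We may therefore take $g$ to be a continuous function of its arguments with compact support below $E_1$.

For isotropic oscillators, $Q_k=\mathrm e^{-h/\hbar}(h/\hbar)^{k-1}/(k-1)!$. The probability distribution $Q_k\,\dd z/\tau(\Pi_k)$ is a mixture of microcanonical ones, with an energy spread $\mathcal O(\sqrt\hbar)$ around $E_k$. For the shell whose cell contains $E$, the mean of $g$ thus tends to $\langle g\rangle_E$. Since cell $k$ has measure $\tau(\Pi_k)$, dominated convergence with respect to $\dd m$ gives Eq.~\eqref{equi}.

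For atoms, apply the first limit in Eq.~\eqref{Weyl} to a fine, fixed partition of the energy axis. By uniform continuity of $g$,
\begin{equation}
\sum_k\int\dd z\,Q_k\,\big|g(h,\vec p)-g(E_k,\vec p)\big|\to0\,.
\end{equation}
Hence only the momentum marginal of $Q_k$ matters, which is the momentum density of the shell convolved with a Gaussian of width $\mathcal O(\sqrt\hbar)$. By Fock's formula \cite{Fock}, the normalized momentum density of a closed shell is
\begin{equation}
\frac{8p_k^5}{\pi^2(p^2+p_k^2)^4}\,,\qquad p_k^2=-2E_k\,.
\end{equation}
This is exactly the microcanonical one, since $\int\dd\vec r\,\delta(h-E_k)\propto(p^2+p_k^2)^{-4}$. We conclude as for the oscillators.

For other traps and a fixed window width $\delta$, Eq.~\eqref{Weyl} shows that $Q_k$ approaches the indicator function of cell $k$ in $L^1$. We let $\delta(\hbar)\to0$ so slowly that the sum of these $L^1$ distances over all windows below the energy $1/\delta$ still tends to zero. This choice depends on $V$ only, and it implies Eq.~\eqref{equi}.

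\textbf{(iii) Lower bound.} Take any sequence of $\gamma$ with the prescribed fillings. Every subsequence has a further subsequence along which $f_\hbar=\langle z|\gamma|z\rangle$ converges weakly on the region $h\le E_1$ to some $0\le f\le1$. We set $f=0$ elsewhere. Equations~\eqref{Weyl} and \eqref{count} give $\int\dd z\,f\,\eta(E-h)=\int^E\dd m\,\theta$ for all $E\le E_1$, so $f$ is admissible. The potential $\phi_f=\delta U/\delta\rho$ at $\rho_f$ is bounded and nonnegative. By convexity,
\begin{equation}
\liminf U[\rho_\gamma]\ge\liminf U[\rho_{f_\hbar}]\ge\liminf\int\dd z\,\phi_ff_\hbar-U[\rho_f]\ge U[\rho_f]\ge U_0\,.
\end{equation}
This settles the case of traps. For atoms, the Lieb--Oxford inequality \cite{LiebOxford} states that the repulsion in any state with density $\rho$ is at least $U[\rho]-1.68\int\rho^{4/3}$. Before rescaling, the first term is of order $\hbar^{-6}$, while the second is $\mathcal O(\hbar^{-4})$ by the bounds in (i). The second term is therefore negligible.

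\textbf{(iv) A trial state with exact populations.} Let $f$ be the classical minimizer. For atoms, $f=f^*$ depends on $h$ and $r$, and hence on $h$ and $|\vec p|$. Put $\gamma_0=\Pi T[f]\Pi$. For $X\ge0$ and $0\le A\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{gentle}
\|X-AXA\|_1\le2\sqrt{\tau(X)\,\tau\big((1-A)^2X\big)}\,.
\end{equation}
With $A=\Pi$ and Eq.~\eqref{Weyl}, this yields $\|\gamma_0-T[f]\|_1\to0$. By Eq.~\eqref{equi}, the fillings $\theta'_k$ of $\gamma_0$ obey $\sum_k\tau(\Pi_k)|\theta'_k-\theta^\hbar_k|\to0$.

We remove the excess particles with $A=\sum_ka_k\Pi_k$, where $a_k^2=\theta^\hbar_k/\theta'_k$ if $\theta'_k>\theta^\hbar_k$ and $a_k=1$ otherwise. Then $\gamma_1=A\gamma_0A$ has fillings $\min\{\theta'_k,\theta^\hbar_k\}$, and
\begin{equation}
\tau\big((1-A)^2\gamma_0\big)\le\sum_k\tau(\Pi_k)\,\big[\theta'_k-\theta^\hbar_k\big]_+\to0\,.
\end{equation}
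We remove the excess holes by applying the same step to $\Pi-\gamma_1$, with target fillings $1-\theta^\hbar_k$. This produces $0\le\gamma\le\Pi$ with exactly the prescribed fillings. By Eq.~\eqref{gentle}, $\|\gamma-T[f]\|_1\to0$, so $\limsup U[\rho_\gamma]\le U_0$.

For atoms we invoke Lieb's variational principle \cite{LiebVar}. It states that every one-body density matrix between 0 and 1 with integer trace $N$ belongs to an $N$-fermion statistical operator whose repulsion does not exceed the direct minus the exchange energy of that matrix. We apply it to $\gamma$ times the unit matrix in spin space. The exchange term can only lower the bound, which completes the proof for atoms.

\textbf{(v) From the trial state to a projector.} For traps we construct a projector with the same diagonal $x_a=\langle a|\gamma|a\rangle$ and asymptotically the same density. Cover the ball of radius $\hbar^{-1/4}$ with $J=\mathcal O(\hbar^{-7D/4})$ disjoint cubes of side $\hbar^{3/2}$. With $L=\tr\Pi$, put $j_0=\sqrt{L+J}=o(\hbar^{-D})$. Choose a set $S$ of levels in the range of $\Pi$ with
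\begin{equation}\label{reservoir}
j_0\le\sum_{a\in S}\min\{x_a,1-x_a\}\le j_0+\tfrac12\,.
\end{equation}
If the sum over all $L$ levels is below $j_0$, let $S$ contain all of them; then $j=0$ in what follows.

On the remaining levels, consider all matrices between 0 and 1 that have the same diagonal and the same mass in each cube as the corresponding block of $\gamma$. Let $\gamma'$ be an extreme point of this compact convex set. Let $\mu_1,\dots,\mu_j$ be its eigenvalues in $(0,1)$, with eigenvectors $u_i$. Then $j^2\le L+J$, because otherwise a nonzero hermitian perturbation on the span of the $u_i$ would preserve all constraints. This counting argument is familiar from semidefinite programming \cite{Pataki}.

The number $q=\sum_{a\in S}x_a-\sum_i(1-\mu_i)$ is an integer because $\tr\gamma=N/2$ is. Since $j\le\sum_{a\in S}\min\{x_a,1-x_a\}$, we have $0\le q\le|S|-j$. Choose orthonormal vectors $v_1,\dots,v_{j+q}$ in the span of $S$. Let $\tilde\gamma$ project onto the span of
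\begin{equation}
\sqrt{\mu_i}\,u_i+\sqrt{1-\mu_i}\,v_i\quad(i\le j)\,,\qquad v_{j+1},\dots,v_{j+q}\,,
\end{equation}
and the eigenvectors of $\gamma'$ with eigenvalue one. Its block outside $S$ is $\gamma'$. The eigenvalues $\xi_i$ of its block on $S$ are the $1-\mu_i$, $q$ ones, and zeros.

These eigenvalues majorize $(x_a)_{a\in S}$. The two lists have equal sums, so we need $\sum_i[\xi_i-t]_+\ge\sum_{a\in S}[x_a-t]_+$ for $0\le t\le1$. The function
\begin{equation}
b_t(x)=x(1-t)-[x-t]_+=\min\{x(1-t),\,t(1-x)\}
\end{equation}
vanishes at $x=0$ and $x=1$ and obeys $t(1-t)\min\{x,1-x\}\le b_t(x)\le t(1-t)$. Thus $\sum_ib_t(\xi_i)\le j\,t(1-t)\le\sum_{a\in S}b_t(x_a)$, which is the required inequality. By Horn's theorem \cite{Horn}, every list majorized by the spectrum of a hermitian matrix is its diagonal in some orthonormal basis. We can therefore choose the $v_i$ so that $\tilde\gamma$ has diagonal $x_a$ for all $a$.

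It remains to compare the densities. Any $0\le X\le\Pi$ with diagonal $x_a$ obeys $\sum_{b\ne a}|X_{ab}|^2\le x_a(1-x_a)$. By Eq.~\eqref{reservoir}, deleting the off-diagonal entries in the rows and columns of $S$ changes $X$ by at most $\hbar^D\sqrt{L(2j_0+1)}\to0$ in the norm $\|\cdot\|_1$. After this deletion, $\gamma$ and $\tilde\gamma$ still lie between 0 and $\Pi$, and they have equal masses in every cube. For any $0\le X\le\Pi$,
\begin{equation}
\int\dd\vec r\,|\nabla\rho_X|\le\frac2\hbar\sqrt{\tau(X)\,\tau(X\vec P^2)}=\mathcal O(1/\hbar)\,,\qquad\int\dd\vec r\,V\rho_X=\mathcal O(1)\,.
\end{equation}
Poincar\'e's inequality bounds the $L^1$ distance of the two densities within the cubes by $\mathcal O(\hbar^{1/2})$. Their mass outside the cubes tends to zero because $V\to\infty$. Hence $\int|\rho_{\tilde\gamma}-\rho_\gamma|\to0$ and $\limsup U[\rho_{\tilde\gamma}]\le U_0$, which completes the proof.

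\end{document}
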